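# A short proof of the complexity of super-coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logic program is super-coherent if it has an answer set whatever facts are added to it. Alviano, Faber and Woltran proved that deciding this is $\Pi_3^P$-complete for propositional disjunctive programs and $\Pi_2^P$-complete for normal programs. We give a short, self-contained proof. One transformation, with one new atom and two rule schemata, makes added facts outside a chosen input alphabet harmless. Applied to the standard encodings of quantified Boolean formulas, it gives both lower bounds.

## 1. Known results and what is new

Super-coherence was introduced by Alviano and Faber [1]. Papadimitriou and Yannakakis [7] had earlier studied the analogous property for fixpoint semantics. We reprove the main result of [2], namely its Theorems 1 and 2 together with the remarks that constraints are not needed.

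**Theorem** (Alviano, Faber and Woltran [2]). *Deciding super-coherence of propositional programs is $\Pi_3^P$-complete for disjunctive programs and $\Pi_2^P$-complete for normal programs. Both lower bounds hold for programs without constraints.*

The lower bounds are routine if facts may be added only from a designated set $X$ of input atoms. That variant is the consistency problem for probabilistic logic programs [3], and it is a special case of the equivalence problems in [6]. The difficulty of super-coherence is that facts may also be added on the working atoms of an encoding, where they can force a wrong guess.

The proof in [2], the only earlier one I know, treats the two classes separately. For each class it:

- specifies the models and reduct models that a reduction should have;
- shows, by a case analysis of the added facts, that the specification suffices;
- verifies that a purpose-built program meets the specification.

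Its two programs have 26 and 11 rule schemata.

**What is new** is Lemma 1, which reduces the restricted-input problem to super-coherence for an *arbitrary* program and preserves normality. As in [2], unwanted facts are made to produce an answer set. Here this needs no knowledge of what the program computes:

> If the added facts satisfy every rule, they are already an answer set. If they violate a rule and include a non-input atom, we let them derive an atom $c$ that switches off all the original rules.

The specifications, the purpose-built programs and their case analyses are then unnecessary. What remains are the standard encodings, which are not new but are verified in full in Lemma 2.

The only external result used is the following [8, 9]. For $\varphi$ in disjunctive normal form (DNF), deciding $\forall X\exists Y\,\neg\varphi$ is $\Pi_2^P$-complete, and deciding $\forall X\exists Y\forall Z\,\varphi$ is $\Pi_3^P$-complete.

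## 2. Definitions

A *program* $P$ is a finite set of rules
$$H\leftarrow B^+,\ \mathit{not}\ B^-,$$
where $H,B^+,B^-$ are finite sets of atoms. The head $H$ is read disjunctively, and $\mathit{not}\ S$ abbreviates the literals $\mathit{not}\ a$ for $a\in S$. A rule with empty head is a *constraint*. A program is *normal* if every head has at most one atom. We write $\mathit{At}(P)$ for the set of atoms of $P$, and identify a set $F$ of atoms with the facts $\{a\leftarrow\ : a\in F\}$.

A set $M$ of atoms *violates* the rule above if $B^+\subseteq M$ and $(B^-\cup H)\cap M=\emptyset$. It is a *model* of $P$ if it violates no rule of $P$. The *reduct* $P^M$ contains $H\leftarrow B^+$ for each rule of $P$ with $B^-\cap M=\emptyset$. The set $M$ is an *answer set* of $P$, written $M\in AS(P)$, if it is an inclusion-minimal model of $P^M$. Since $M$ is a model of $P^M$ exactly when it is a model of $P$, we have:

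> **(∗)** $M\in AS(P\cup F)$ if and only if $F\subseteq M$, $M$ is a model of $P$, and no $N$ with $F\subseteq N\subsetneq M$ is a model of $P^M$.

Deleting an atom that occurs in no head of $P^M$ from a model of $P^M$ leaves a model. Hence:

> **(Support)** If $M\in AS(P\cup F)$, every atom of $M\setminus F$ occurs in a head of $P^M$.

A program is *coherent* if it has an answer set. A program $P$ is *super-coherent* if $P\cup F$ is coherent for every set $F$ of facts. It suffices to consider $F\subseteq\mathit{At}(P)$, because adding the same atoms from outside $\mathit{At}(P)$ to both $F$ and $M$ preserves the conditions in (∗).

## 3. Making unwanted facts harmless

Let $Q$ be a program and $X$ a finite set of atoms. Put $W=\mathit{At}(Q)\setminus X$, and let $c$ be a new atom. The program $T(Q,X)$ is obtained by replacing each rule $H\leftarrow B^+,\mathit{not}\ B^-$ of $Q$ with
$$H\leftarrow B^+,\ \mathit{not}\ B^-,\ \mathit{not}\ c, \tag{1}$$
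$$c\leftarrow w,\ B^+,\ \mathit{not}\ B^-,\ \mathit{not}\ H\qquad\text{for each } w\in W. \tag{2}$$
The transformation takes polynomial time. If $Q$ is normal, so is $T(Q,X)$. If $Q$ has no constraints, neither does $T(Q,X)$.

**Lemma 1.** *Let $P=T(Q,X)$ and $F\subseteq X\cup W\cup\{c\}$.*

*(a) If $F\not\subseteq X$, then $F$ or $F\cup\{c\}$ is an answer set of $P\cup F$.*

*(b) If $F\subseteq X$, then $AS(P\cup F)=AS(Q\cup F)$.*

*Consequently, $P$ is super-coherent if and only if $Q\cup I$ is coherent for every $I\subseteq X$.*

**Proof.** A set that violates (1) or (2) omits $c$ and violates the original rule. So every set containing $c$ is a model of $P$, and so is every model of $Q$.

(a) If $F$ is a model of $P$, it is an answer set of $P\cup F$ by (∗). Otherwise $c\notin F$, and $F$ violates some rule $H\leftarrow B^+,\mathit{not}\ B^-$ of $Q$. Since $F\not\subseteq X$, there is some $w\in F\cap W$. The set $M=F\cup\{c\}$ is a model of $P$. By (2), the reduct $P^M$ contains $c\leftarrow w,B^+$, which $F$ violates. As $F$ is the only candidate for $N$ in (∗), we get $M\in AS(P\cup F)$.

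(b) Let $M\supseteq F$. Suppose first that $c\in M$. Then $M\notin AS(Q\cup F)$ by (Support). Only rules (2) contribute to $P^M$, and each has a positive body atom $w\notin F$. Thus $F\subsetneq M$ is a model of $P^M$, and $M\notin AS(P\cup F)$ either.

Now suppose that $c\notin M$. If $M$ is not a model of $Q$, it also violates a rule (1), so it is an answer set of neither program. Let $M$ therefore be a model of $Q$, and hence of $P$. The rules (1) contribute exactly $Q^M$ to $P^M$. A rule (2) contributes only if $(B^-\cup H)\cap M=\emptyset$. In that case $B^+\not\subseteq M$, because $M$ is a model of $Q$, so no subset of $M$ violates the contributed rule. Thus $P^M$ and $Q^M$ have the same models among the subsets of $M$, and (∗) gives the claim. ∎

## 4. The standard encodings

Let $\varphi$ be a DNF over pairwise disjoint sets of variables $X,Y,Z$. We identify an assignment with its set of true variables. Take a new atom $s$, and a new atom $\bar v$ for each $v\in Y\cup Z$. Write $\bar Y$ and $\bar Z$ for the sets of barred atoms. For $J\subseteq Y$ and $K\subseteq Z$, put
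$$Y[J]=J\cup\{\bar y: y\in Y\setminus J\},\qquad Z[K]=K\cup\{\bar z: z\in Z\setminus K\}.$$
For a term $D$ of $\varphi$, let $D^*$ be the rule body obtained by writing $\mathit{not}\ x$ for $\neg x$ when $x\in X$, and $\bar v$ for $\neg v$ when $v\in Y\cup Z$. With $y$ ranging over $Y$, $z$ over $Z$, and $D$ over the terms of $\varphi$, define
$$
\begin{aligned}
G&=\{\,y\leftarrow\mathit{not}\ \bar y;\quad \bar y\leftarrow\mathit{not}\ y\,\},\\
Q_2&=G\cup\{\,s\leftarrow D^*,\mathit{not}\ s\,\},\\
Q_3&=G\cup\{\,z\vee\bar z\leftarrow\,;\quad z\leftarrow s;\quad \bar z\leftarrow s;\quad s\leftarrow D^*;\quad s\leftarrow\mathit{not}\ s\,\}.
\end{aligned}
$$
The program $Q_2$ is the usual guess-and-check encoding of satisfiability (cf. [5]). The program $Q_3$ is the saturation encoding of Eiter and Gottlob [4]. In both, $X$ is left as input.

**Lemma 2.** *Let $I\subseteq X$.*

*(a) If $Z=\emptyset$, then $Q_2\cup I$ is coherent if and only if $I\cup J\not\models\varphi$ for some $J\subseteq Y$.*

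*(b) $Q_3\cup I$ is coherent if and only if there is $J\subseteq Y$ such that $I\cup J\cup K\models\varphi$ for all $K\subseteq Z$.*

**Proof.** Let $M$ be an answer set of $Q_2\cup I$ or of $Q_3\cup I$. By (Support), $M\cap X=I$. For each $y\in Y$, the set $M$ contains at least one of $y,\bar y$ because it is a model of $G$, and not both by (Support). So the restriction of $M$ to $X\cup Y\cup\bar Y$ is $A_J:=I\cup Y[J]$ for some $J\subseteq Y$. With respect to any set having this restriction, the reduct of $G\cup I$ consists exactly of the facts $A_J$.

(a) By (Support), $s\notin M$, so the only candidates are the sets $A_J$. Every atom of $A_J$ is a fact of the corresponding reduct. Hence $A_J$ is an answer set exactly when it is a model of $Q_2$, that is, when $I\cup J$ satisfies no term of $\varphi$.

(b) Every model of $Q_3$ contains $s$, and hence $Z\cup\bar Z$. So the only candidates are the sets
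$$M_J=A_J\cup Z\cup\bar Z\cup\{s\},$$
each of which is a model of $Q_3\cup I$. Let $R=(Q_3\cup I)^{M_J}$. The rule $s\leftarrow\mathit{not}\ s$ contributes nothing to $R$. By the definition of $D^*$, the set $A_J\cup Z[K]$ contains the body of a rule of $R$ with head $s$ exactly when $I\cup J\cup K\models\varphi$.

If $I\cup J\cup K\not\models\varphi$ for some $K$, then $A_J\cup Z[K]\subsetneq M_J$ is a model of $R$, so $M_J$ is not an answer set.

Suppose instead that $I\cup J\cup K\models\varphi$ for all $K$. Every model of $R$ contains $A_J$ and some $Z[K]$. It therefore contains $s$, and hence all of $M_J$. So $M_J$ is an answer set. ∎

## 5. Proof of the theorem

**Hardness.** Lemmas 1 and 2 give
$$
\begin{aligned}
T(Q_2,X)\text{ is super-coherent}&\iff\forall X\exists Y\,\neg\varphi\quad(\text{with } Z=\emptyset),\\
T(Q_3,X)\text{ is super-coherent}&\iff\forall X\exists Y\forall Z\,\varphi .
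\end{aligned}
$$
Both programs are computable in polynomial time and have no constraints, and the first is normal.

**Membership.** By (∗) and (Support), $P$ is super-coherent if and only if for every $F\subseteq\mathit{At}(P)$ there is $M\subseteq\mathit{At}(P)$ such that, for every $N\subseteq\mathit{At}(P)$:

- $F\subseteq M$ and $M$ is a model of $P$;
- if $F\subseteq N\subsetneq M$, then $N$ is not a model of $P^M$.

These conditions can be checked in polynomial time, so the problem is in $\Pi_3^P$.

For normal $P$ the quantifier over $N$ can be dropped. If $M\supseteq F$ is a model of $P$, then $P^M\cup F$ is a satisfiable Horn program. Its least model can be computed in polynomial time by forward chaining and compared with $M$. So the problem is in $\Pi_2^P$ for normal programs. ∎
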